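\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hd}{\mathrm{Hdim}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\TT}{\mathrm{T}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\BB}{\mathrm{Bar}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EM}{\mathcal{E}_M}
\newcommand{\dM}{{}^{*}\!M}

\begin{document}
\title[Formal smoothness of bimodules]{Formal smoothness of arbitrary bimodules\\ and rigidity of smooth generators}
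\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is proven that an arbitrary $B$-$A$ bimodule $M$ is formally smooth if and only if the $M$-Hochschild dimension of $B$ is at most one and two homology groups attached to $M$ vanish. No generator hypothesis is made, and all three conditions are needed. Over a field, a countably generated generator is shown to be formally smooth if and only if the algebra $B$ itself is formally smooth. This fails for modules with $\aleph_1$ generators. For finite dimensional algebras over a perfect field, the Hochschild dimension relative to any finite dimensional generator is computed.
\end{abstract}
\maketitle

\section{Introduction}

Formally smooth (or quasi-free) algebras go back to \cite{Sch}, and since \cite{CQ} they have served as non-commutative models of nonsingular affine varieties. Following the treatment of separability in \cite{Su}, Ardizzoni, Brzezi\'nski and Menini \cite{ABM} transferred this notion from algebras to bimodules. They call a $B$-$A$ bimodule $M$ \emph{formally smooth} if the kernel of the evaluation map $M\ot_A\dM\to B$ is projective relative to $M$. Their main theorem \cite[Proposition~5.4]{ABM} states that, \emph{if $M$ is a generator of left $B$-modules}, this happens exactly when the $M$-Hochschild dimension $\Hd_M(B)$ is at most one. For a \emph{progenerator} they identify $\Hd_M(B)$ with the Hochschild dimension of the endomorphism ring $S$ of $M$ over $A$ \cite[Theorem~3.4]{ABM}. The underlying cohomology has since been studied for tensor products of algebras \cite{Chen}, and separability has been relaxed beyond generators in \cite{AB}. We know of no earlier cohomological criterion for the smoothness of non-generators, and of no description of the smooth generators which are not projective.

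This paper addresses both questions. First we remove the generator hypothesis. Using the resolutions of Eilenberg--Moore \cite{EM} and Barr--Beck \cite{BaBe}, which need not be exact, we define $\Hd_M(B)$ and homology groups $\TT_n(M)$ for every bimodule, and prove in Theorem~\ref{thm.main} that
\[
M \text{ is formally smooth}\iff \Hd_M(B)\le 1 \ \text{ and }\ \TT_0(M)=\TT_1(M)=0 .
\]
The last two conditions cannot be omitted, but they follow from the first when $M$ is a generator of $\sigma[M]$. Theorems~\ref{thm.end} and~\ref{thm.smoothS} express all three in terms of $S$. In particular, for a finitely generated reflexive module over a noetherian algebra, $\Hd_M(B)$ is the Hochschild dimension of $S$, although the module need be neither projective nor a generator.

Secondly, we show that smooth generators are rigid. Let $B$ be an algebra over a field $k$, and let $A$ be $k$ or any separable $k$-algebra. For every countably generated generator $M$, Theorem~\ref{thm.rigid} gives
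\[
M \text{ is formally smooth}\iff B \text{ is a formally smooth algebra}.
\]
Thus the dimension in the theorem of \cite{ABM} may be replaced by the ordinary Hochschild dimension of $B$, in which $M$ does not appear. This is optimal in two respects. It fails for a module with $\aleph_1$ generators over an algebra with two generators (Theorem~\ref{thm.counter}), and it has no analogue in dimension two (Section~\ref{sec.fd}). For finitely generated algebras we characterize the smooth generators of every cardinality, and for countably generated algebras we prove the forward implication for all generators (Theorem~\ref{thm.large}). We leave the forward implication open when the algebra and the module are both uncountably generated. In that case we prove that $B$ is hereditary and that its bimodule of one-forms is locally projective.

\subsection*{Module-theoretic conventions}
Rings are associative and unital, and $M$ is a $B$-$A$ bimodule. Left linear, right linear and bilinear maps form the groups ${}_B\Hom$, $\Hom_A$ and ${}_B\Hom_A$. Elements of ${}_B\Hom(M,Y)$ are written to the right of their arguments, so $M$ is a right module over $S:={}_B\End(M)$, and there is a ring map $A\to S$. The dual $\dM:={}_B\Hom(M,B)$ is an $S$-$B$ bimodule. We put $S':=\End_B(\dM)$; the action of $S$ on $\dM$ gives a ring map $S\to S'$. The evaluation map and its kernel are
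\[
\ev:M\ot_A\dM\to B,\quad m\ot f\mapsto (m)f,\qquad L:=\Ker(\ev).
\]
The category $\sigma[M]$ consists of the submodules of $M$-generated left $B$-modules. Results of \cite{ABM} are numbered as in the arXiv version.

\section{Relative projectivity and resolutions}

In this section we set up the relative homological algebra of an arbitrary bimodule. The formalism is that of \cite{EM} and \cite{BaBe}.

The functor $\RR:={}_B\Hom(M,-)$, from $B$-bimodules to $A$-$B$ bimodules, has the left adjoint $M\ot_A-$. Put $F:=M\ot_A\RR(-)$. The counit $F(B)\to B$ is $\ev$. Let $\EM$ be the class of $B$-bimodule maps $f$ such that $\RR(f)$ is a split epimorphism. By \cite[Theorem~2.1]{ABM}, a $B$-bimodule $P$ is $\EM$-projective if and only if it is a direct summand of some $M\ot_AX$, and if and only if the counit $F(P)\to P$ has a section. By definition, $M$ is formally smooth if $L$ is $\EM$-projective.

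\begin{definition}
An \emph{$M$-resolution} of $B$ is a complex of $B$-bimodules
\[
\cdots\longrightarrow P_1\overset{d_1}{\longrightarrow}P_0\overset{d_0}{\longrightarrow}B\longrightarrow0
\]
such that each $P_n$ is $\EM$-projective and the image of the complex under $\RR$ is contractible. The complex is not required to be exact.
\end{definition}

A complex $C$ of $A$-$B$ bimodules is contractible if and only if ${}_A\Hom_B(X,C)$ is exact for all $X$ (take for $X$ the bimodules of cycles). So, by adjunction, the contractibility condition says that ${}_B\Hom_B(P,-)$ makes the augmented complex exact for every $\EM$-projective $P$. The usual comparison argument then shows that any two $M$-resolutions are homotopy equivalent over $B$. One always exists: the \emph{standard resolution} has $P_n=F^{n+1}(B)$, and the unit of the adjunction contracts its image under $\RR$; see \cite{BaBe} or the proof of \cite[Proposition~3.3]{ABM}.

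\begin{definition}
Let $P_\bullet\to B$ be an $M$-resolution and $N$ a $B$-bimodule. For $n\ge0$ put
\[
\HH^n_M(B,N):=\HH^n\big({}_B\Hom_B(P_\bullet,N)\big),\qquad
\TT_n(M):=\Ker(d_n)/\mathrm{Im}(d_{n+1}).
\]
The \emph{$M$-Hochschild dimension} $\Hd_M(B)$ is the least $n\geq 0$ such that $\HH^{n+1}_M(B,N)=0$ for all $N$, and is infinite if there is no such $n$.
\end{definition}

These notions depend only on the class of $\EM$-projective bimodules. If $M$ is a generator, then $\RR$ is faithful, so $M$-resolutions are exact. In this case all $\TT_n(M)$ vanish and we recover \cite[Definition~3.2]{ABM}.

\begin{lemma}\label{lem.trunc}
For $n\ge0$, the following assertions are equivalent:
\begin{enumerate}
\item[(a)] $\HH^{n+1}_M(B,N)=0$ for every $B$-bimodule $N$.
\item[(b)] There is an $M$-resolution which vanishes in degrees greater than $n$.
\item[(c)] $\Hd_M(B)\le n$.
\end{enumerate}
The resolution in {\rm(b)} can be chosen to agree with the standard one in degrees less than $n$.
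\end{lemma}

\begin{proof}
(a) $\Rightarrow$ (b) Let $P_\bullet$ be the standard resolution and $p:P_{n+1}\to C$ the cokernel of $d_{n+2}$. Write $d_{n+1}=jp$. The map $p$ is a cocycle with values in $C$, so $p=gd_{n+1}$ for some $g:P_n\to C$. Then $gj=\id_C$, whence $P_n=\mathrm{Im}(d_{n+1})\oplus Q$ with $Q=\Ker(g)$. Therefore
\[
0\to Q\to P_{n-1}\to\cdots\to P_0\to B\to0
\]
is a direct summand of the augmented standard complex, and so is an $M$-resolution.

Clearly (b) $\Rightarrow$ (a) $\Rightarrow$ (c). Finally, (c) $\Rightarrow$ (b) follows by applying the first part with $\Hd_M(B)$ in place of $n$.
\end{proof}

\section{Module-relative Hochschild cohomology}

We now compute the invariants just defined from the extension $A\to S$. Let $\BB_n=S^{\ot_A(n+2)}$ be the relative bar resolution of $S$. For an $S$-bimodule $W$, the relative Hochschild cohomology $\HH^\bullet(S|A,W)$ of \cite{Hoc} is the cohomology of ${}_S\Hom_S(\BB_\bullet,W)$. The corresponding dimension is denoted by $\Hd(S|A)$. Put
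\[
K_n:=\BB_n\ot_S\dM=S^{\ot_A(n+1)}\ot_A\dM,\qquad K_{-1}:=\dM .
\]
The homology of $M\ot_SK_\bullet$, taken over degrees $n\geq0$, is the relative Tor group $\Tor^{S|A}_\bullet(M,\dM)$.

\begin{definition}
The bimodule $M$ is \emph{left tensorial} if the map
\[
\theta_X:S\ot_AX\to{}_B\Hom(M,M\ot_AX),\qquad s\ot x\mapsto[m\mapsto ms\ot x],
\]
is bijective for $X=K_n$, $n\ge-1$. It is \emph{right tensorial} if the analogous map $Y\ot_AS'\to\Hom_B(\dM,Y\ot_A\dM)$ is bijective for $Y=S^{\ot_An}$, $n\ge1$.
\end{definition}

Both properties hold if ${}_BM$ is finitely generated and projective. If ${}_BM$ is finitely generated, then $\theta_X$ is bijective for free, hence for projective, $A$-modules $X$; the same applies on the other side. So both properties also hold if $A$ is semisimple and ${}_BM$ and $\dM_B$ are finitely generated.

For a $B$-bimodule $N$, consider the $S$-$S'$ bimodule
\[
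W(N):=\Hom_B\big(\dM,{}_B\Hom(M,N)\big).
\]
If ${}_BM$ is finitely generated and projective, this is $\dM\ot_BN\ot_BM$. Thus the next theorem contains \cite[Theorem~3.4]{ABM}.

\begin{theorem}\label{thm.end}
Let $M$ be left tensorial.
\begin{enumerate}
\item $\HH^\bullet_M(B,N)\simeq\HH^\bullet(S|A,W(N))$ for every $B$-bimodule $N$. In particular, $\Hd_M(B)\le\Hd(S|A)$.
\item $\TT_0(M)\simeq\Ker(M\ot_S\dM\to B)$, and $\TT_n(M)\simeq\Tor_n^{S|A}(M,\dM)$ for $n\ge1$.
\item If $M$ is also right tensorial, then $\Hd_M(B)\le n$ if and only if $\HH^{n+1}(S|A,W)=0$ for all $S$-$S'$ bimodules $W$. If in addition ${}_BM$ is reflexive, then $\Hd_M(B)=\Hd(S|A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $P_n:=M\ot_SK_n\simeq M\ot_AK_{n-1}$, and augment $P_\bullet$ by $\ev$. Each $P_n$ is $\EM$-projective. The natural map $K_n\to\RR(M\ot_SK_n)$ is $\theta_{K_{n-1}}$. Hence $\RR(P_\bullet\to B)$ is isomorphic to $K_\bullet\to K_{-1}$ as a complex of $S$-$B$ bimodules. The latter has the $A$-$B$ bilinear contraction $x\mapsto1\ot x$. So $P_\bullet$ is an $M$-resolution, which proves (2). Assertion (1) follows from the natural isomorphism
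\[
{}_B\Hom_B(M\ot_S\BB_\bullet\ot_S\dM,N)\simeq{}_S\Hom_S(\BB_\bullet,W(N)).
\]

(3) The `if' part follows from (1). Conversely, let $\Hd_M(B)\le n$. By Lemma~\ref{lem.trunc}, $P_\bullet$ is homotopy equivalent to a complex vanishing in degrees greater than $n$. Since $W(-)$ is additive, the same is true of the complex of $S$-$S'$ bimodules
\[
W(P_\bullet)\simeq\Hom_B(\dM,\BB_\bullet\ot_S\dM)\simeq\BB_\bullet\ot_SS'.
\]
The second isomorphism holds because $M$ is right tensorial. Applying ${}_S\Hom_{S'}(-,W)$ gives ${}_S\Hom_S(\BB_\bullet,W)$, so $\HH^{n+1}(S|A,W)=0$. Finally, $S'\simeq{}_B\Hom(M,\Hom_B(\dM,B))$, so $S\to S'$ is bijective when $M$ is reflexive.
\end{proof}

After a change of bimodule, parts (1) and (2) apply to every $M$.

\begin{proposition}\label{prop.replace}
For every $B$-$A$ bimodule $M$ there are a ring $\tilde A$ and a left tensorial $B$-$\tilde A$ bimodule $\tilde M$ such that the standard $M$-resolution is an $\tilde M$-resolution. In particular, $\HH^\bullet_M\simeq\HH^\bullet_{\tilde M}$ and $\TT_\bullet(M)\simeq\TT_\bullet(\tilde M)$.
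\end{proposition}

\begin{proof}
Regard $X:=\bigoplus_{n\ge0}\RR F^n(B)$ as a left $A$-module, and put $\tilde A:={}_A\End(X)$ and $\tilde M:=M\ot_AX$. We mark the objects attached to $\tilde M$ by a tilde. Since $\tilde\RR\simeq{}_A\Hom(X,\RR(-))$, the functor $\tilde\RR$ makes the augmented standard complex of $M$ contractible.

As $\RR F^n(B)$ is a summand of $X$, the left $\tilde A$-module $\tilde\RR F^n(B)$ is finitely generated and projective, and evaluation is an isomorphism $X\ot_{\tilde A}\tilde\RR F^n(B)\simeq\RR F^n(B)$ of $A$-$B$ bimodules. Therefore
\[
F^{n+1}(B)\simeq\tilde M\ot_{\tilde A}\tilde\RR F^n(B)
\]
is $\mathcal E_{\tilde M}$-projective. The map $\tilde\theta$ is bijective on finitely generated projective modules, so the displayed formula gives $\tilde K_{n-1}\simeq\tilde\RR F^n(B)$ by induction on $n$. Hence $\tilde M$ is left tensorial.
\end{proof}

\section{Formally smooth bimodules}

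This section contains the criterion for formal smoothness of an arbitrary bimodule and its translation to the endomorphism ring.

\begin{theorem}\label{thm.main}
For any $B$-$A$ bimodule $M$, the following assertions are equivalent:
\begin{enumerate}
\item[(a)] $M$ is formally smooth.
\item[(b)] $\Hd_M(B)\le1$ and $\TT_n(M)=0$ for all $n\ge0$.
\item[(c)] $\HH^2_M(B,N)=0$ for all $B$-bimodules $N$, and $\TT_0(M)=\TT_1(M)=0$.
\end{enumerate}
If $M$ is a generator of $\sigma[M]$, they are also equivalent to
\begin{enumerate}
\item[(d)] $\Hd_M(B)\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Rightarrow$ (b) The functor $\RR$ is left exact and $\ev\in\EM$. Hence $0\to L\to F(B)\to B\to0$ is an $M$-resolution. It is exact at $L$ and at $F(B)$.

The implications (b) $\Rightarrow$ (c) $\Rightarrow$ (d) are clear. Assume (d). By Lemma~\ref{lem.trunc} there is an $M$-resolution $0\to Q\to F(B)\to B\to 0$ with augmentation $\ev$. Its differential defines a map $q:Q\to L$ with kernel $\TT_1(M)$ and cokernel $\TT_0(M)$. If (c) holds, then $q$ is bijective and (a) follows.

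Suppose instead that $M$ is a generator of $\sigma[M]$. The map $\RR(q)$ is bijective, since $\RR(Q)$ and $\RR(L)$ are both kernels of $\RR(\ev)$. The left modules $\Ker(q)$ and $L$ lie in $\sigma[M]$, so they are $M$-generated. Since $\RR(\Ker(q))=0$, the map $q$ is injective. Since every map $M\to L$ factors through $q$, it is surjective. Again (a) follows.
\end{proof}

In particular, the change of bimodule in Proposition~\ref{prop.replace} preserves and reflects formal smoothness.

The extension $A\to S$ is \emph{formally smooth} if $\Omega_{S|A}:=\Ker(S\ot_AS\to S)$ is a summand of some $S$-bimodule $S\ot_AX\ot_AS$. This is equivalent to $\Hd(S|A)\le1$; see \cite{AMS}. An algebra over a field $k$ is formally smooth if it is so as an extension of $k$.

\begin{theorem}\label{thm.smoothS}
Consider the conditions
\begin{enumerate}
\item[(i)] the extension $A\to S$ is formally smooth;
\item[(i$'$)] $\HH^2(S|A,W(N))=0$ for all $B$-bimodules $N$;
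\item[(ii)] the evaluation map $M\ot_S\dM\to B$ is injective;
\item[(iii)] $\Tor_1^{S|A}(M,\dM)=0$.
\end{enumerate}
Conditions {\rm(i)}, {\rm(ii)} and {\rm(iii)} together always imply that $M$ is formally smooth. If $M$ is left tensorial, then formal smoothness is equivalent to {\rm(i$'$)}, {\rm(ii)} and {\rm(iii)}. If $M$ is left and right tensorial and reflexive, for instance if ${}_BM$ is finitely generated and projective, then it is equivalent to {\rm(i)}, {\rm(ii)} and {\rm(iii)}.
\end{theorem}

\begin{proof}
The bimodule $\Omega_{S|A}$ is the cokernel of $\BB_2\to\BB_1$. Hence the natural map $M\ot_S\Omega_{S|A}\ot_S\dM\to L$ has kernel $\Tor_1^{S|A}(M,\dM)$ and cokernel $\Ker(M\ot_S\dM\to B)$. Under (ii) and (iii) it is bijective, and then (i) makes $L$ a summand of some $M\ot_AX\ot_A\dM$. The other assertions follow from Theorems~\ref{thm.end} and~\ref{thm.main}.
\end{proof}

This turns the one-way implications of \cite[Proposition~5.7]{ABM} into an equivalence. It also extends \cite[Corollary~5.10]{ABM}, which is the case $A=S$ of the following statement.

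\begin{corollary}
If $M$ is a generator of $\sigma[M]$ and $A\to S$ is formally smooth, then $M$ is formally smooth.
\end{corollary}

\begin{proof}
Condition (ii) holds by \cite[Proposition~5.9]{ABM}. Condition (iii) holds because $M_S$ is flat \cite[15.9]{Wis} and $K_\bullet$ is exact in positive degrees.
\end{proof}

\begin{example}
None of the three conditions in Theorem~\ref{thm.main}(c) follows from the other two. Let $A=k$ be a field. For $M=B=k[x]/(x^2)$ only the cohomological condition fails.

Next let $S$ be the algebra of upper triangular $2\times2$ matrices, $V$ its non-projective simple left module, and $U$ a simple right module. Form the six dimensional algebra
\[
B=\begin{pmatrix}S&V\\U&k\end{pmatrix},\qquad UV=VU=0,
\]
and let $M=Be$, where $e$ is the unit of $S$. Then ${}_B\End(M)=S$, and $M=S\oplus U$, $\dM=S\oplus V$ as $S$-modules. Theorem~\ref{thm.end} gives
\[
\Hd_M(B)=1,\qquad\TT_0(M)=U\ot_SV,\qquad\TT_1(M)=\Tor_1^S(U,V).
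\]
If $U$ is the $k$-dual of $V$, then $(\TT_0,\TT_1)=(k,0)$. For the other simple right module, $(\TT_0,\TT_1)=(0,k)$. In neither case is $M$ formally smooth, although it is projective and $\Hd_M(B)=1$.
\end{example}

\section{Formally smooth generators}

In this section we show that a smooth generator forces the ring $B$ itself to be smooth. Some hypothesis on $A$ is unavoidable, since every generator is separable, hence formally smooth, as a $B$-$S$ bimodule \cite[Corollary~5.11]{ABM}. We call a ring \emph{hereditary} if it is both left and right hereditary. Over such a ring all submodules of projective modules are projective.

\begin{lemma}\label{lem.hered}
Let $A$ be a semisimple ring, and let
\[
0\to Q_1\to Q_0\overset{p}{\to}B\to0
\]
be an exact sequence of $B$-bimodules. Suppose that each $Q_i$ is a direct summand of a bimodule $U_i\ot_AX_i$, with $U_i$ a $B$-$A$ bimodule and $X_i$ an $A$-$B$ bimodule. Then $B$ is hereditary. This applies whenever $B$ has a formally smooth generator ${}_BM_A$.
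\end{lemma}

\begin{proof}
By symmetry it suffices to show that a left ideal $I$ is projective. Choose a surjection $g:P\to I$ with $P$ free, and let $Z$ be its kernel. For a $B$-bimodule $Q$, consider the left $B$-linear maps
\[
Q\ot_BP\twoheadrightarrow QI,\quad q\ot x\mapsto qg(x),\qquad\text{and}\qquad QI\hookrightarrow Q.
\]
For an $A$-$B$ bimodule $X$, the corresponding maps $X\ot_BP\to XI$ and $XI\to X$ split as maps of left $A$-modules. Applying $U\ot_A-$ shows that the displayed maps split for $Q=U\ot_AX$. They are natural in $Q$, so they also split for $Q_0$ and $Q_1$.

Compose a section $Q_0I\to Q_0\ot_BP$ with $p\ot_BP$. This gives a left linear map $\phi:Q_0I\to P$ with $g\phi=p|_{Q_0I}$. In particular $\phi(Q_1I)\subseteq Z$. Now $Q_1I$ is a left module summand of $Q_1$, and $Q_1$ is one of $Q_0$. Hence $\phi|_{Q_1I}$ extends to a left linear map $\psi:Q_0\to Z$.

The given sequence splits on the right as well, so $Q_0I/Q_1I\simeq I$. The map $\phi-\psi|_{Q_0I}$ vanishes on $Q_1I$, and the induced map $I\to P$ is a section of $g$.

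For the last assertion take $Q_0=F(B)$ and $Q_1=L$.
\end{proof}

From now on $B$ is an algebra over a field $k$, and $\ot=\ot_k$. Let $\mu:B\ot B\to B$ be the multiplication and $\Omega:=\Ker(\mu)$. We assume that $A$ is a separable $k$-algebra and that $k$ acts centrally on $M$.

A separability element makes $M\ot_AX$ a summand of $M\ot X$, and $M\ot X\simeq M\ot_A(A\ot X)$. So replacing $A$ by $k$ does not change the $\EM$-projective bimodules. By Theorem~\ref{thm.main} it does not affect formal smoothness either. \emph{We therefore take $A=k$.} The standard resolution then consists of $k$-central bimodules, and it suffices to consider only such bimodules. (Tensor products of one-sided modules and their summands are studied, for finite dimensional algebras, in \cite{MMZ}.)

Call $M$ \emph{of countable type} if it is a summand of a direct sum of countably generated left $B$-modules. Countably generated modules and projective modules are examples. The filtration in the next proof is the one familiar from Stein's theorem on countable abelian groups.

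\begin{lemma}\label{lem.count}
Let $B$ be hereditary and $M$ of countable type. Let $p:E\to D$ be a surjection of $B$-bimodules, with $D$ projective as a left module and as a right module. Then $p\in\EM$.
\end{lemma}

\begin{proof}
The conclusion passes to direct sums and summands of modules $M$. So assume $M=\bigcup_nM_n$, where $0=M_0\subseteq M_1\subseteq\cdots$ are finitely generated. Put
\[
H_n:={}_B\Hom(M/M_n,D)\subseteq H_0=\RR(D).
\]
The right module $H_n/H_{n+1}$ embeds in ${}_B\Hom(M_{n+1},D)$, hence in a finite power of $D$. It is therefore projective, and $H_n=Y_n\oplus H_{n+1}$ with $Y_n$ projective. Each $f\in H_0$ has unique components $f_n\in Y_n$, depending right linearly on $f$, such that $f-\sum_{n<r}f_n\in H_r$ for all $r$.

Since $p$ splits on the left, ${}_B\Hom(M/M_n,E)\to H_n$ is surjective. Lift the inclusion of $Y_n$ to a right linear map $s_n:Y_n\to{}_B\Hom(M/M_n,E)$, and put
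\[
s(f):=\sum_{n\ge0}s_n(f_n).
\]
On $M_r$ the terms with $n\ge r$ vanish. Thus $s(f)$ is a well defined element of $\RR(E)$, and its image in $\RR(D)$ agrees with $f$ on every $M_r$. So $s$ is a right linear section of $\RR(p)$.
\end{proof}

\begin{theorem}\label{thm.rigid}
Let $M$ be a generator of countable type. The following assertions are equivalent:
\begin{enumerate}
\item[(a)] $M$ is a formally smooth bimodule.
\item[(b)] $\Hd_M(B)\le1$.
\item[(c)] $B$ is a formally smooth algebra.
\end{enumerate}
They imply that $B$ is hereditary. Whenever $B$ is hereditary,
\[
\HH^\bullet_M(B,N)\simeq\HH^\bullet(B|k,N)\quad\text{for every $B$-bimodule }N.
\]
\end{theorem}

\begin{proof}
Let $B$ be hereditary, and consider its bar resolution over $k$. Since $B$ is a summand of some $M^r$, each term $B\ot X$ is a summand of $M\ot X^r$, hence is $\EM$-projective. The augmented bar complex is free and contractible on either side, so its bimodules of cycles are projective on either side. By Lemma~\ref{lem.count}, $\RR$ carries each of the short exact sequences making up this complex to a split one. Thus the bar resolution is an $M$-resolution. This proves the last assertion, and gives $\Hd_M(B)=\Hd(B|k)$ for hereditary $B$.

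Assertions (a) and (b) are equivalent by Theorem~\ref{thm.main}. By Lemma~\ref{lem.hered}, (a) implies that $B$ is hereditary. So does (c), by the same lemma applied to $0\to\Omega\to B\ot B\to B\to0$. In both cases the two dimensions agree, and therefore (b) $\Leftrightarrow$ (c).
\end{proof}

\begin{remark}
The endomorphism ring of a smooth generator can be far from smooth. For $B=k[x]$, the module $M=B\oplus B/(x^2)$ is formally smooth. Its endomorphism ring is triangular with $k[x]/(x^2)$ on the diagonal, so it has infinite global dimension. Thus reflexivity cannot be dropped from Theorem~\ref{thm.end}(3).
\end{remark}

We turn to generators of arbitrary cardinality. Here we work with one finite set of elements at a time.

\begin{lemma}\label{lem.local}
Let $B$ be hereditary, $U$ a left module and $X$ a right module, and let $U_0\subseteq U$ and $X_0\subseteq X$ be finite dimensional subspaces. Let $\phi:U\ot X\to D$ be a bimodule map, with $D$ projective on either side.
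\begin{enumerate}
\item There are module maps $\alpha:U\to B^p$, $\beta:X\to B^q$ and a bimodule map $\psi:B^p\ot B^q\to D$ such that $\phi=\psi\circ(\alpha\ot\beta)$ on $U_0\ot X_0$.
\item If $D=B\ot B$ and $\phi(U_0\ot X_0)\subseteq\Omega$, then $\psi$ can be chosen with image in $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $U':=\{u\in U\mid\phi(u\ot X_0)=0\}$. Then $U/U'$ embeds in a finite power of $D$, so it is projective. The dual basis lemma gives $\alpha:U\to B^p$ and $\alpha':B^p\to U$ with $\alpha'\alpha(u)-u\in U'$ for $u\in U_0$. The same argument on the other side gives $\beta:X\to B^q$ and $\beta':B^q\to X$ with
\[
\phi\big(\alpha'\alpha(U_0)\ot(\beta'\beta(x)-x)\big)=0\qquad\text{for }x\in X_0.
\]
Take $\psi=\phi\circ(\alpha'\ot\beta')$.

(2) With $\alpha,\beta,\psi$ as in (1), define
\begin{align*}
V&:=\{v\in B^p\mid\mu\psi(v\ot\beta(X_0))=0\},\\
V'&:=\{w\in B^q\mid\mu\psi(V\ot w)=0\}.
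\end{align*}
The module $V$ is the kernel of a map to a finitely generated free module, so it is a summand of $B^p$. In particular it is finitely generated, and then $V'$ is a summand of $B^q$ for the same reason. We have $\alpha(U_0)\subseteq V$ and $\beta(X_0)\subseteq V'$. Precompose $\psi$ with the tensor product of projections onto $V$ and $V'$.
\end{proof}

Say that a bimodule map has \emph{finite rank} if it factors through a finite direct sum of copies of $B\ot B$. The bimodule $\Omega$ is \emph{locally projective}, in the sense of \cite{ZH}, if each finite subset of $\Omega$ is fixed pointwise by an endomorphism of finite rank.

\begin{theorem}\label{thm.large}
Let $M$ be any generator of left $B$-modules.
\begin{enumerate}
\item If $M$ is formally smooth, then $B$ is hereditary and $\Omega$ is locally projective.
\item If $M$ is formally smooth and $B$ is a countably generated algebra, then $B$ is formally smooth.
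\item Let $B$ be a finitely generated algebra. Then $M$ is formally smooth if and only if $B$ is formally smooth and there is a bimodule map $\lambda:M\ot\dM\to B\ot B$ with $\mu\lambda=\ev$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma~\ref{lem.hered}, $B$ is hereditary. Put $P:=M\ot\dM$. Since $\ev$ is surjective, there is a bimodule map $j:B\ot B\to P$ with $\ev\circ j=\mu$. Note that $j(\Omega)\subseteq L$. Choose bimodule maps $\iota:L\to M\ot X$ and $\pi:M\ot X\to L$ with $\pi\iota=\id_L$.

Let $\Phi\subseteq\Omega$ be finite. Choose finite dimensional subspaces $U_0\subseteq M$ and $X_0\subseteq X$ with $\iota j(\Phi)\subseteq U_0\ot X_0$. Apply Lemma~\ref{lem.local}(1) to $\ev$, and lift the resulting map $\psi$ along $\mu$. This yields a bimodule map $\ell:P\to B\ot B$ such that $\mu\ell$ agrees with $\ev$ on $j(1\ot1)$ and on $\pi(U_0\ot X_0)$.

The first agreement shows that $\tau:=\id-\ell j$ maps $B\ot B$ into $\Omega$. The second shows that $\ell\pi(U_0\ot X_0)\subseteq\Omega$. By Lemma~\ref{lem.local}(2), there is a map $\rho:M\ot X\to\Omega$ of finite rank which agrees with $\ell\pi$ on $U_0\ot X_0$. For $\omega\in\Phi$ we obtain
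\begin{equation}\label{eq.local}
\tau(\omega)+\rho\iota j(\omega)=\omega-\ell j(\omega)+\ell j(\omega)=\omega .
\end{equation}
The endomorphism $\tau|_\Omega+\rho\iota j|_\Omega$ has finite rank, as required.

(2) The bimodule $\Omega$ is generated by the elements $b\ot1-1\ot b$, with $b$ running through a set of algebra generators. So it has a countable generating set $\omega_1,\omega_2,\dots$. Put $r_0=\id_\Omega$. Using (1), choose inductively $a_n:\Omega\to E_n$ and $b_n:E_n\to\Omega$, with $E_n$ a free bimodule, such that $b_na_n$ fixes $r_{n-1}(\omega_n)$. Put $r_n:=(\id-b_na_n)r_{n-1}$.

Then $r_n$ kills $\omega_1,\dots,\omega_n$, so the maps $a_nr_{n-1}$ define a map $\Omega\to\bigoplus_nE_n$. Its composite with $(b_n)_n$ is $\sum_n(r_{n-1}-r_n)=\id_\Omega$. Hence $\Omega$ is projective.

(3) Let $M$ be formally smooth. By (2), so is $B$. In the proof of (1) take for $\Phi$ a finite generating set of $\Omega$, so that \eqref{eq.local} holds on all of $\Omega$. We have $P=L+j(B\ot B)$. Define
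\[
\lambda(l+j(w)):=\rho\iota(l)+w-\tau(w),\qquad l\in L,\ w\in B\ot B.
\]
If $l+j(w)=0$, then $w\in\Omega$, and the right hand side vanishes by \eqref{eq.local}. So $\lambda$ is well defined. Moreover $\mu\lambda(l+j(w))=\mu(w)=\ev(l+j(w))$.

Conversely, suppose that $\Omega$ is projective and $\lambda$ exists. The maps $\lambda$ and $j$ split the two projections of the pullback of $\ev$ and $\mu$. Therefore $L\oplus(B\ot B)\simeq\Omega\oplus P$. Projective bimodules are $\EM$-projective because $M$ is a generator, and so $L$ is $\EM$-projective.
\end{proof}

\begin{remark}
We do not know whether the countability assumption in (2) is necessary. By Theorem~\ref{thm.rigid} it is not needed when $M$ is of countable type.
\end{remark}

The lifting condition in (3) is not automatic. The construction below uses Luzin's almost disjoint family \cite{Luz}, and needs no set-theoretic hypothesis.

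\begin{theorem}\label{thm.counter}
Over any field, the algebra $B=k\langle u,v\rangle/(uv-1)$ is formally smooth, but it has a generator $M$, generated by $\aleph_1$ elements, which is not formally smooth.
\end{theorem}

\begin{proof}
In a square-zero extension of $B$, lift $u,v$ to $\tilde u,\tilde v$. The product $\tilde u\tilde v$ is invertible, and replacing $\tilde v$ by $\tilde v(\tilde u\tilde v)^{-1}$ splits the extension. So $B$ is formally smooth \cite{CQ}.

The monomials $v^au^b$ span $B$, and the elements $e_i:=v^iu^i-v^{i+1}u^{i+1}$, $i\ge0$, are orthogonal idempotents. Let $B$ act on $k^{(\mathbb N)}$ by shifts, so that the matrix of $v^au^b$ has entry $1$ in the positions $(a+n,b+n)$, $n\ge0$, and $0$ elsewhere. Then $e_i$ acts as the $i$-th diagonal matrix unit. For $x\in B$, let $r_i(x)$ be the sum of row $i$ and $c_j(x)$ the sum of column $j$ of its matrix. Let $\chi:B\to k$ be the algebra map with $\chi(u)=\chi(v)=1$. Then $\chi(e_i)=0$, and
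\begin{equation}\label{eq.sums}
\begin{gathered}
r_i(x)=r_i(e_ix),\qquad c_j(x)=c_j(xe_j),\\
r_i(x)=c_i(x)=\chi(x)\quad\text{for all sufficiently large }i.
\end{gathered}
\end{equation}

Next we construct functions $f_\alpha:\mathbb N\to\{\xi\mid\xi\le\alpha\}$, for $\alpha<\omega_1$, with two properties:
\begin{enumerate}
\item[(i)] for $\alpha\ne\beta$, the set $I_{\alpha\beta}:=\{i\mid f_\alpha(i)=f_\beta(i)\}$ is finite;
\item[(ii)] for all $\alpha$ and $t\in\mathbb N$, all but finitely many $\gamma<\alpha$ are such that $I_{\alpha\gamma}$ contains an integer $\ge t$.
\end{enumerate}
For finite $\alpha$, let $f_\alpha$ be constant with value $\alpha$. For infinite $\alpha$, list the smaller ordinals without repetition as $\gamma_0,\gamma_1,\dots$. Using (i), choose $i_0<i_1<\cdots$ with $f_{\gamma_n}(i_n)\ne f_{\gamma_l}(i_n)$ for $l<n$. Put $f_\alpha(i_n)=f_{\gamma_n}(i_n)$, and $f_\alpha(i)=\alpha$ for all other $i$. Then $i_l\in I_{\alpha\gamma_l}\subseteq\{i_0,\dots,i_l\}$, which gives (i) and (ii).

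Let $M$ be the left $B$-module with generators $m_\alpha$, $\alpha<\omega_1$, and relations
\[
e_im_\alpha=e_im_\beta\qquad\text{whenever }f_\alpha(i)=f_\beta(i).
\]
Put $b_{\alpha\alpha}:=1$, and $b_{\alpha\beta}:=\sum_{i\in I_{\alpha\beta}}e_i$ for $\alpha\ne\beta$. In all cases $e_ib_{\alpha\beta}=b_{\alpha\beta}e_i$ equals $e_i$ if $f_\alpha(i)=f_\beta(i)$, and is zero otherwise. Hence $(m_\alpha)y_\beta:=b_{\alpha\beta}$ defines elements $y_\beta\in\dM$, and $y_\beta e_j=y_\gamma e_j$ whenever $f_\beta(j)=f_\gamma(j)$. Since $(m_\alpha)y_\alpha=1$, the module $M$ is a generator.

Suppose that $M$ is formally smooth, and let $\lambda$ be as in Theorem~\ref{thm.large}(3). Put
\[
z_{ij}(\alpha,\beta):=(r_i\ot c_j)\lambda(m_\alpha\ot y_\beta)\in k.
\]
By \eqref{eq.sums}, this scalar depends only on $e_im_\alpha\ot y_\beta e_j$. Thus
\begin{equation}\label{eq.glue}
z_{ij}(\alpha,\beta)=z_{ij}(\gamma,\gamma)\qquad\text{if }i\in I_{\alpha\gamma}\text{ and }j\in I_{\beta\gamma}.
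\end{equation}
Also by \eqref{eq.sums}, there is an integer $t(\alpha,\beta)$ such that, for $i,j\ge t(\alpha,\beta)$,
\[
z_{ij}(\alpha,\beta)=(\chi\ot\chi)\lambda(m_\alpha\ot y_\beta)=\chi(b_{\alpha\beta})=\delta_{\alpha\beta}.
\]
Choose a countably infinite set $\Gamma\subseteq\omega_1$ on which $t(\gamma,\gamma)$ has a constant value $t_0$. Choose distinct $\alpha,\beta$ greater than all elements of $\Gamma$. By (ii), there are $\gamma\in\Gamma$, $i\in I_{\alpha\gamma}$ and $j\in I_{\beta\gamma}$ with $i,j\ge\max\{t_0,t(\alpha,\beta)\}$. Now \eqref{eq.glue} reads $0=1$, a contradiction.
\end{proof}

\section{Finite dimensional algebras}\label{sec.fd}

Above dimension one, $\Hd_M(B)$ does depend on the generator. We determine it when $k$ is perfect and $B$ and $M$ are finite dimensional. All one-sided modules in this section are finite dimensional, and we set $\pd\,0=0$. A \emph{second syzygy} is the kernel of a map between projective left $B$-modules.

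\begin{theorem}\label{thm.fd}
For every $M$,
\[
\Hd_M(B)=\sup\{\pd_SV\mid V\text{ a left $S'$-module}\}.
\]
If $M$ is a generator and $B$ is hereditary, then $\Hd_M(B)=\mathrm{gl.dim}\,B$. If $M$ is a generator and $B$ is not hereditary, then
\[
\Hd_M(B)=2+\sup\{\pd_S\,{}_B\Hom(M,Z)\mid Z\text{ a second syzygy}\}.
\]
\end{theorem}

\begin{proof}
The first part adapts the computation of Hochschild dimension in \cite{Hap}. Put $R:=S\ot S'^{\,\mathrm{op}}$. The complex $\BB_\bullet\ot_SS'$ is a free $R$-resolution of $S'$, so $\HH^\bullet(S|k,W)=\mathrm{Ext}_R^\bullet(S',W)$ for $R$-modules $W$. By Theorem~\ref{thm.end}(3), $\Hd_M(B)=\pd_RS'$. For a left $S$-module $U$ and a left $S'$-module $V$, the bar resolution of $V$ gives
\[
\HH^\bullet(S|k,\Hom_k(V,U))\simeq\mathrm{Ext}_S^\bullet(V,U).
\]
Hence $\pd_SV\le\pd_RS'$. A simple $R$-module $W$ is killed by the radicals of $S$ and $S'$, and it embeds in $\Hom_k(S'/\mathrm{rad}\,S',W)$. The latter $R$-module is semisimple because $k$ is perfect, so $W$ is a summand of it. Since $\pd_RS'$ is detected on simple modules, the first formula follows.

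Taking $M=B$ gives $\Hd(B|k)=\mathrm{gl.dim}\,B$. With Theorem~\ref{thm.rigid}, this settles the hereditary case.

Let now $M$ be a generator and $B$ not hereditary. Then $\Hd_M(B)\ge2$ by Theorem~\ref{thm.rigid}. The right $B$-module $\dM$ is a generator, so it is finitely generated and projective over $S'$, with endomorphism ring $B$. Hence the functor $G:=\dM\ot_B-$ from left $B$-modules to left $S'$-modules is fully faithful. Its essential image contains the injective cogenerator
\[
\Hom_k(S',k)\simeq G\big(\Hom_k(\dM,k)\big).
\]
Any $S'$-module $V$ is the kernel of a map between finite powers of this cogenerator. As $G$ is full and right exact, we obtain an exact sequence
\[
0\to V\to G(Y^0)\to G(Y^1)\to G(Y^2)\to0.
\]
Thus $\pd_SV\le\max_i\pd_SG(Y^i)$, and the first formula becomes $\Hd_M(B)=\sup_Y\pd_SG(Y)$.

An exact sequence $0\to Z\to P_1\to P_0\to Y\to0$, with $P_0$ and $P_1$ projective, yields an exact sequence of $S$-modules
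\[
0\to{}_B\Hom(M,Z)\to{}_B\Hom(M,P_1)\to{}_B\Hom(M,P_0)\to G(Y)\to0.
\]
The two middle terms are projective because $M$ is a generator. So, for $n\ge0$, we have $\pd_SG(Y)\le n+2$ if and only if $\pd_S\,{}_B\Hom(M,Z)\le n$. This proves the last formula.
\end{proof}

\begin{corollary}
Let $B$ be non-hereditary and $M$ a generator.
\begin{enumerate}
\item $\Hd_M(B)=2$ if and only if every second syzygy is a summand of a finite power of $M$.
\item If $B$ is self-injective, then $\Hd_M(B)=\mathrm{gl.dim}\,S$. The minimum of $\Hd_M(B)$ over all finite dimensional generators is the representation dimension of $B$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Since $M$ is a generator, ${}_B\Hom(M,-)$ is fully faithful. So ${}_B\Hom(M,Z)$ is projective exactly when $Z$ is a summand of a finite power of $M$. Apply Theorem~\ref{thm.fd}.

(2) Over a self-injective algebra $M$ is reflexive, so $S'=S$ and the first formula of Theorem~\ref{thm.fd} applies. The representation dimension is the least global dimension of the endomorphism ring of a generator-cogenerator \cite{Aus}, and here every generator is a cogenerator.
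\end{proof}

For $B=k[x]/(x^2)$ we get $\Hd_{B\oplus k}(B)=2$, whereas $\Hd(B|k)=\infty$. So the bound one in Theorem~\ref{thm.rigid} cannot be replaced by any larger number. By \cite{Rou}, the exterior algebra of an $n$-dimensional space, $n\geq1$, has representation dimension $n+1$. Hence every integer greater than one occurs as the least Hochschild dimension of an algebra relative to its finite dimensional generators.

\end{document}
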